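\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,lmodern}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\DS}{\Delta_\Sigma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Pe}{$(\mathcal{P}_\eps)$}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
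\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{remark}[Thm]{Remark}
\newtheorem*{Main}{Theorem}

\begin{document}

\title[Supercritical Neumann problem for all small diffusion]{Existence of nonconstant solutions of the supercritical Neumann problem for all small diffusion on a dense set of domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $N\geq 2$ and let $p>1$ be arbitrary. Lin and Ni conjectured that, in a smooth bounded domain $\Om\subset\R^N$, the problem
$$
-\eps^2\Delta u+u=u^p,\quad u>0\ \mbox{ in }\Om,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Om,
$$
has a nonconstant solution for every small $\eps$. For supercritical $p$, the known constructions in nonsymmetric domains leave out infinitely many intervals of values of $\eps$, because of resonances. We prove that one arbitrarily small $C^\infty$ deformation of $\Om$, independent of $\eps$, closes all these gaps. The deformed domain carries a real analytic curve of boundary layer solutions, defined for all small $\eps$. Thus the conjecture holds on a $C^\infty$-dense set of domains, in every dimension and for every exponent. The result allows a lower-order term $-\alpha u^q$. We also prove that on another dense set of domains there is no differentiable curve of boundary layers.
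\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$, $N\geq 2$, be a bounded domain with $C^\infty$ boundary, and fix $1<q<p$ and $\alpha\geq0$. No upper bound is imposed on $p$. This paper concerns the problem
$$
\left\{\begin{array}{ll}
-\eps^2\Delta u+u=u^p-\alpha u^q&\mbox{in }\Om,\\
u>0&\mbox{in }\Om,\\
\frac{\partial u}{\partial\nu}=0&\mbox{on }\partial\Om,
\end{array}\right.\eqno{(\mathcal{P}_\eps)}
$$
for small $\eps>0$. For $\alpha=0$ and each $p>1$, Lin and Ni~\cite{LN} conjectured that \Pe\ has a nonconstant solution when $\eps$ is small, and only the constant solution when $\eps$ is large (see also the account in~\cite{YZ2}). Both statements hold for subcritical $p$, by Lin, Ni and Takagi~\cite{LNT}. For $p=\frac{N+2}{N-2}$, the existence statement was proved by Adimurthi and Mancini~\cite{AM} and X.J.~Wang~\cite{W}. The domains in which the uniqueness statement holds for this exponent have recently been characterized by Yang and Zhang~\cite{YZ1}; see also Wang and Zhang~\cite{WZ}.

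The solutions in \cite{LNT,AM,W} are least energy solutions, and the work of Costa and Gir\~ao~\cite{CG} shows where minimization stops. Take $N\geq5$, $p=\frac{N+2}{N-2}$ and $q=\frac N{N-2}$. Their threshold theorem, together with their scaling law for the threshold, implies that for each $\alpha>0$ problem \Pe\ has no least energy solution when $\eps$ is small. For $p>\frac{N+2}{N-2}$ minimization fails even if $\alpha=0$. This leads to the question studied here: beyond the reach of minimization, and without symmetry, can \Pe\ have a nonconstant solution for \emph{every} small $\eps$?

The closest earlier result is due to Malchiodi and Montenegro~\cite{MM1,MM2}. For $\alpha=0$, any $p>1$ and any $\Om$, they construct solutions close to the boundary layer $w(\dist(x,\partial\Om)/\eps)$, where $w$ is the one-dimensional ground state. However, they obtain them only along a sequence $\eps_j\to0$. The Morse index of the layer tends to infinity, so the linearized operator degenerates at infinitely many values of $\eps$, and an interval around each of these has to be left out. Similar restrictions appear when solutions concentrate on submanifolds of the boundary, in Mahmoudi and Malchiodi~\cite{MaM} and del Pino, Mahmoudi and Musso~\cite{dPMM}.

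We show that the gaps can all be closed at once.

\begin{Main}
Let $N\geq2$, $1<q<p$ and $\alpha\geq0$. Every smooth bounded domain in $\R^N$ can be approximated in the $C^\infty$ topology by smooth domains in which \Pe\ has a nonconstant solution $u_\eps$ for every sufficiently small $\eps>0$. The solutions $u_\eps$ are boundary layers, and they depend real analytically on $\eps$.
\end{Main}

To our knowledge, for a fixed supercritical exponent the literature gives existence for all small $\eps$ only in domains with a continuous group of symmetries; for the ball see Ambrosetti, Malchiodi and Ni~\cite{AMN} and Bonheure, Noris and Weth~\cite{BNW}. (In del Pino, Musso and Pistoia~\cite{dPMP} the exponent tends to the critical one.) The theorem gives such domains in every nonempty open set of domains, for instance among the uniformly convex domains with no symmetry.

\emph{We do not prove the Lin--Ni existence conjecture in every domain}, and our deformation depends on the nonlinearity. For a smooth curve of layers some deformation is unavoidable: by Theorem~\ref{thm2}, the domains which carry no such curve are dense as well.

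The idea of the proof can be described informally as follows. Put $z=1/\eps$. To each positive eigenvalue $\mu^2$ of the Laplacian of $\partial\Om$ there corresponds a resonance near $z=\mu/k$, where $k$ depends only on the nonlinearity. A smooth curve of solutions can pass through the resonance only if a forcing term vanishes there. To first approximation, this term is the corresponding Fourier coefficient of the mean curvature. A normal displacement $h$ of the boundary changes the mean curvature by $\Delta_{\partial\Om}h$, to leading order. So there is one free coefficient of $h$ for each resonance.

We know nothing about the spacing of the resonances, so we cannot treat them one at a time. Instead, we look for a solution which is \emph{holomorphic in $z$ in a sector}. The linear problem then becomes a Weierstrass division, in which $h$ is the remainder. Cauchy's formula bounds the quotient at a resonance by its values far from the real axis. No small divisors appear, and the contraction principle applies. This works only in a collar of the boundary, because further inside we cannot keep a complex $u$ away from the branch point of $u^p$. To reach the interior we restrict $z$ to a thin half-strip, and use a contour integral to send the new obstructions back to the sector.

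The use of a parameter to cancel obstructions goes back to Moser's counterterms~\cite{Mo}, and the result is analogous to the density of finite-gap potentials for Hill's equation~\cite{MO}. The choice of one nonresonant value of $z$, in Lemma~\ref{edge}, uses the monotonicity of small eigenvalues as in \cite{MM1,MM2}. Theorem~\ref{thm2} is a transversality argument of the kind found in Henry~\cite{H} and, for tubes of constant mean curvature, in Mazzeo and Pacard~\cite{MP}.

Section~2 fixes the notation and contains the precise statements. Section~3 solves the problem in a collar, for $z$ in a sector. Section~4 studies the linearized problem in the whole domain, for $z$ near the real axis. Existence is proved in Section~5 and nonexistence in Section~6. Appendix~A contains the estimate for a one-dimensional Green function, and Appendix~B proves that the deformation is smooth.

\section{The setting and statement of the main results}

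We put $z=1/\eps$ and $f(u)=u^p-\alpha u^q$, and write the problem as
\begin{equation}\label{eq}
\Delta u-z^2u+z^2f(u)=0,\qquad u>0,\qquad \partial_\nu u=0.
\end{equation}
Let $\sigma:=\min\{q-1,1\}$ and $G(\ell):=e^{(p-1)\ell}-\alpha e^{(q-1)\ell}$. Then
$$
f(u)=uG(\log u),\qquad f'(u)=(G+G')(\log u).
$$
These formulas define $f(u)$ and $f'(u)$ for any complex function $u$ with a given logarithm. For such a function the \emph{relative error} is
$$
\cR(u):=\frac{\Delta u}u-z^2+z^2G(\log u).
$$
For $|v|<1$ we have $(1+v)[G(\ell+\log(1+v))-G(\ell)]=G'(\ell)v+\cN(\ell,v)$, where
$$
\cN(\ell,v):=e^{(p-1)\ell}\left[(1+v)^p-1-pv\right]-\alpha e^{(q-1)\ell}\left[(1+v)^q-1-qv\right].
$$
The $L^r$ norm is denoted by $|\cdot|_r$.

\subsection*{The profile}
Let $w$ be the even, positive, decaying solution of $w''=w-f(w)$ on $\R$. It is determined by
$$
(w')^2=w^2\left(1-\tfrac2{p+1}w^{p-1}+\tfrac{2\alpha}{q+1}w^{q-1}\right).
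$$
The bracket has exactly one positive zero, $w(0)$, and this zero is simple. So $w''(0)<0$, and $w'<0$ on $(0,\infty)$. Put $\ell:=\log w$ and write the bracket as $1+G_1(\ell)$. For large $\tau$ and some constant $\ell_0$,
$$
\ell(\tau)=\ell_0-\tau+\int_0^\infty\Big(\sqrt{1+G_1(\ell(\tau+r))}-1\Big)\,dr.
$$
By the contraction principle, this equation extends $\ell$ holomorphically to a half-plane $\re\tau>\tau_0$. Also, $\ell$ is real analytic on $\R$. Hence there is $\theta\in(0,\pi/8)$ such that $\ell$ is holomorphic near the closed sector $|\arg\tau|\leq\theta$, and in this sector
\begin{equation}\label{ell}
|\ell(\tau)+\tau|+|\ell'(\tau)|\leq C.
\end{equation}

On the whole line, $w'$ lies in the kernel of $-\partial_\tau^2+1-f'(w)$. It is odd and has one zero, so $0$ is the second eigenvalue. It follows that
$$
L^0:=-\partial_\tau^2+1-f'(w)\quad\mbox{on }(0,\infty),\mbox{ with the Neumann condition,}
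$$
has a simple negative eigenvalue $-k^2$, $k>0$, and that the rest of its spectrum lies in $[c,\infty)$ for some $c>0$. We denote by $Z$ the positive first eigenfunction with $|Z|_2=1$.

\subsection*{The deformed domains}
Let $\Sigma:=\partial\Om$, with inward unit normal $\bn$. Let $H$ be the sum of its principal curvatures and $A$ the sum of their squares. For a small function $h$ on $\Sigma$, let $\Om_h$ be the domain bounded by $\Sigma_h:=\{y+h(y)\bn(y):y\in\Sigma\}$, and let $\bn_h$ be its inward normal.

\begin{Thm}\label{thm1}
Let $N\geq2$, $1<q<p$ and $\alpha\geq0$, and let $\Om\subset\R^N$ be a smooth bounded domain. Given $l\in\mathbb N$ and $\eta_0>0$, there are $h\in C^\infty(\Sigma)$, with $\|h\|_{C^l}<\eta_0$, and $\la_*,C>0$ such that
\begin{enumerate}
\item[(i)] for every $z>\la_*$, problem \eqref{eq} in $\Om_h$ has a solution $u_z\in C^\infty(\overline\Om_h)$ with
$$
\left|u_z-w(z\dist(\cdot,\Sigma_h))\right|_\infty\leq C/z;
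$$
\item[(ii)] the map $z\mapsto u_z$ is real analytic from $(\la_*,\infty)$ to $C(\overline\Om_h)$.
\end{enumerate}
\end{Thm}

By (i), $u_z$ is nonconstant for large $z$. So Theorem~\ref{thm1} contains the theorem in the Introduction.

\begin{Thm}\label{thm2}
With the same data, there is also an $h\in C^\infty(\Sigma)$, with $\|h\|_{C^l}<\eta_0$, for which the following holds. On no half-line $(\la,\infty)$ is there a $C^1$ curve $z\mapsto u_z\in C(\overline\Om_h)$ of solutions of \eqref{eq} in $\Om_h$ such that $|u_z-w(z\dist(\cdot,\Sigma_h))|_\infty\to0$ as $z\to\infty$.
\end{Thm}

We work on the fixed set $\overline\Om$. Let $t:=\dist(\cdot,\Sigma)$. Fix a small $\delta_0>0$, and a cutoff $\chi_0$ which equals $1$ on $[0,\delta_0]$ and is supported in $[0,2\delta_0)$. The map
$$
\Psi_h(y+t\bn):=y+t\bn+\chi_0(t)\big(h\bn+t(\bn_h-\bn)\big),
$$
extended by the identity, is a diffeomorphism of $\overline\Om$ onto $\overline\Om_h$. From now on $\Delta$, $\nabla$ and integrals over $\Om$ refer to the pull-back of the Euclidean metric by $\Psi_h$. For $t\leq\delta_0$, the function $t$ is the distance to the boundary in this metric too. The Neumann condition reads $\partial_tu=0$, and
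\begin{gather*}
\Delta=\partial_t^2-H_{h,t}\partial_t+\Delta_{h,t},\qquad H_{h,t}=H+\DS h+Ah+\tilde H,\\
\Delta_{h,t}v=(1+a_0)\Big(\DS v+\sum_{i,j}D_i(a_{ij}D_jv)\Big).
\end{gather*}
Here $H_{h,t}$ and $\Delta_{h,t}$ are the mean curvature and the Laplacian of the level sets of $t$, and $D_1,\dots,D_N$ are the projections of the coordinate vector fields on $T\Sigma$. The coefficients $\tilde H$, $a_0$ and $a_{ij}$ are power series in $(t,h,Dh,D^2h)$, which converge on a fixed polydisc with values in $C^\infty(\Sigma)$. They have no constant term. By the formula for the first variation of the mean curvature, each term of $\tilde H$ contains a factor $t$ or is at least quadratic in $(h,Dh,D^2h)$.

\subsection*{The norms}
Let $(e_i)$ be a real orthonormal basis of $L^2(\Sigma)$ with $-\DS e_i=\mu_i^2e_i$, $\mu_i\geq0$. Let $\mu_*$ be the least positive $\mu_i$. Let $P_0$ be the projection on the kernel of $\DS$ and, for $j\geq1$, let $P_j$ be the projection on the modes with $2^{j-1}\mu_*\leq\mu_i<2^j\mu_*$. For $r>0$,
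$$
\|g\|_r:=\sup_j2^{jr}|P_jg|_2
$$
is a norm for the Besov space $B^r:=B^r_{2,\infty}(\Sigma)$. We use the following standard facts (see~\cite{RS}). The $D_i$ map $B^{r+1}$ to $B^r$. If $r>n+\frac{N-1}2$, then $B^r$ embeds compactly in $C^n$. Finally,
\begin{equation}\label{tame}
\|ab\|_r\leq C_r\left(|a|_\infty\|b\|_r+\|a\|_r|b|_\infty\right),
\end{equation}
so that $B^r$ is a Banach algebra for $r>\frac{N-1}2$. We fix $s:=l+N+5$ and the sector
$$
\cS:=\left\{z\in\mathbb C:\ |\arg z|<\theta,\ |z|>\mu_*/(2k)\right\}.
$$
For $z\in\cS$ we define
$$
[g]_z:=\sup_j2^{js}\min\{1,2^{-j}|z|\}\,|P_jg|_2.
$$
Uniformly in $z$, this is equivalent to $\inf\{\|g_0\|_s+|z|\,\|g_1\|_{s-1}:g=g_0+g_1\}$. Therefore
\begin{equation}\label{bracket}
\begin{gathered}
c\|g\|_{s-1}\leq[g]_z\leq\min\{\|g\|_s,|z|\,\|g\|_{s-1}\},\\
[ag]_z\leq C\|a\|_s[g]_z,\qquad [D_iD_jg]_z\leq C[\DS g]_z.
\end{gathered}
\end{equation}

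\emph{All data and unknowns which depend on $z$ are required to be holomorphic in $z$ and real for real $z$.} Suprema in the space variables are essential suprema.

Let $0<8\delta\leq\min\{\delta_0,1\}$ and put $\omega:=|z|^{-1}+t$. We consider functions of $(z,t,y)\in\cS\times(0,8\delta)\times\Sigma$. The Banach spaces $\cY$ and $\cX$ are defined by the norms
$$
\|F\|_\cY:=\sup_{z,t}\,[F]_z,\qquad
\|v\|_\cX:=\sup_{z,t}\left(\frac{\|v\|_s}\omega+[v_t]_z+\frac{[v_{tt}]_z+[\DS v]_z}{|z|}\right),
$$
and, in $\cX$, by the condition $v_t=0$ at $t=0$. If $v\in\cX$, then each $v(z)$ is of class $W^{2,\infty}$.

\section{Existence of layers in a collar for complex values of the parameter}

In this section the constants do not depend on $\delta$, and $w$, $\ell$ and $\ell'$ are evaluated at $zt$ unless another argument is shown. We look for a layer of the form $w(1+v)$. A direct computation, which uses $w''/w=1-G(\ell)$, gives
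\begin{equation}\label{expand}
(1+v)\,\cR(w(1+v))=\cM v-z\ell'\DS h-z\cB(h,v),
\end{equation}
where
\begin{align*}
\cM v&:=v_{tt}+2z\ell'v_t+z^2G'(\ell)v+\DS v,\\
\cB(h,v)&:=\ell'(H+Ah)+\cB_1(h,v),\\
\cB_1(h,v)&:=\ell'\tilde H+H_{h,t}\left(\ell'v+z^{-1}v_t\right)-z^{-1}(\Delta_{h,t}-\DS)v-z\cN(\ell,v).
\end{align*}
On an eigenspace of $\DS$, the equation $\cM v=zg$ becomes
\begin{equation}\label{ode}
v''+2z\ell'v'+\left(z^2G'(\ell)-\mu^2\right)v=zg\quad\mbox{on }(0,\infty),\qquad v'(0)=0.
\end{equation}
Put $z_\mu:=\mu/k$ and $\vartheta:=\frac18\sin\theta$. The next lemma is proved in Appendix~A.

\begin{lemma}\label{green}
Let $\mu=0$ or $\mu\geq\mu_*$. For $z\in\cS\setminus\{z_\mu\}$ and bounded $g$, problem \eqref{ode} has a solution $v(t)=\int_0^\infty\cG_\mu(z;t,t')g(t')\,dt'$ with the following properties.
\begin{enumerate}
\item[(i)] The kernel is holomorphic in $z\in\cS$ except, if $\mu>0$, for a simple pole at $z_\mu$. The residue is a function of $t$ times $(wZ)(z_\mu t')$.
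\item[(ii)] If $|z-z_\mu|\geq\vartheta z_\mu$, then
$$
|\cG_\mu(z;t,t')|\leq\frac{C|z|}{|z|+\mu}\times
\left\{\begin{array}{ll}
\exp\big(-c\,\mu^2(t-t')/(|z|+\mu)\big)&\mbox{if }t'<t,\\[2pt]
\exp\big(-c(|z|+\mu)(t'-t)\big)&\mbox{if }t'>t.
\end{array}\right.
$$
\item[(iii)] $\displaystyle v'(t)=-\int_t^\infty\frac{w(zt')^2}{w(zt)^2}\left(zg+\mu^2v-z^2G'(\ell)v\right)(t')\,dt'$.
\end{enumerate}
\end{lemma}

The integral in $t'$ of the majorant in (ii) is at most
\begin{equation}\label{integral}
C\min\left\{\frac{\omega|z|}{|z|+\mu},\ \frac{|z|}{\mu^2}\right\}.
\end{equation}
Let $\varphi_z(t)$ be the solution with $\mu=0$ and $g=\ell'$. From \eqref{ell} we get $|G'(\ell)|\,\omega\leq C/|z|$. So \eqref{integral}, (iii) and \eqref{ode} give
\begin{equation}\label{varphi}
|\varphi_z|\leq C\omega,\qquad|\varphi_z'|\leq C,\qquad|\varphi_z''|\leq C|z|.
\end{equation}

We now perform the division. The remainder $h$ does not depend on $z$, and the estimate is uniform across the resonances.

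\begin{proposition}\label{division}
There is a linear map $\cK:\cY\to B^{s+2}\times\cX$, acting separately on each mode $e_i$, such that $(h,v)=\cK F$ satisfies
$$
\cM v=z(\ell'\DS h+F),\qquad\|h\|_{s+2}+\|v\|_\cX\leq C\|F\|_\cY.
$$
The function $h$ is real.
\end{proposition}

\begin{proof}
Suppose $\|F\|_\cY=1$. Extend $F$ by zero to $t>8\delta$ and write $F=\sum F_ie_i$. We set $b_i:=0$ if $\mu_i=0$. Otherwise, with $z_i:=\mu_i/k$, we set
$$
b_i:=-\frac{\int_0^\infty F_i(z_i,t)\,(wZ)(z_it)\,dt}{\int_0^\infty(w'Z)(z_it)\,dt}.
$$
The denominator is $z_i^{-1}\int_0^\infty w'Z<0$. Let $b:=\sum b_ie_i$, and let $h$ solve $\DS h=b$, $P_0h=0$.

\emph{Estimate for $h$.} Fix $C_1$ so that, for $j\geq1$, the set $\cS_j:=\cS\cap\{2^j/C_1<|z|<C_12^j\}$ contains the discs $|z-z_i|\leq3\vartheta z_i$ for all modes in the $j$th block. For these modes, the mean value property and the Cauchy--Schwarz inequality give
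$$
|b_i|^2\leq C\,4^{-j}\int_{\cS_j}\int_0^\infty2^je^{-c2^jt}|F_i(z,t)|^2\,dt\,d^2z.
$$
On $\cS_j$ we have $|P_jF|_2\leq C2^{-js}$. Summing over the block, $|P_jb|_2\leq C2^{-js}$. Thus $\|h\|_{s+2}\leq C$.

\emph{Estimate for $v$.} Put $g:=\ell'b+F$ on the whole half-line. Then
$$
|P_jg(z,t)|_2\leq Cm_j(z),\qquad m_j(z):=2^{-js}\max\{1,2^j/|z|\}.
$$
Let $v_i$ be the solution of \eqref{ode} for $\mu_i$ and $g_i$. Since $\ell'w=w'$, the choice of $b_i$ cancels the residue in Lemma~\ref{green}(i). So $v_i$ is holomorphic in all of $\cS$.

After changing $c$ and $C$, the majorant in Lemma~\ref{green}(ii) can be taken to be one function $k_j(z;t,t')$ for all modes in the $j$th block. Put
$$
v_i^*(z,t):=\int_0^\infty k_j(z;t,t')\,|g_i(z,t')|\,dt'.
$$
If $|z-z_i|\geq\vartheta z_i$, then $|v_i|\leq v_i^*$. Otherwise $z\in\cS_j$. In that case Cauchy's formula, averaged over the circles about $z_i$ with radii between $2\vartheta z_i$ and $3\vartheta z_i$, gives
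$$
|v_i(z,t)|\leq C\,4^{-j}\int_{\cS_j}v_i^*(z',t)\,d^2z'.
$$
On $\cS_j$, the quantities $|z|$, $\omega$ and $m_j$ vary by bounded factors as $z$ varies. So Minkowski's inequality and \eqref{integral} yield, for all $z\in\cS$ and $t\geq0$,
$$
|P_jv|_2\leq C\frac{\omega|z|}{|z|+2^j}\,m_j(z)\leq C\omega2^{-js},\qquad|P_j\DS v|_2\leq C|z|\,m_j(z).
$$
Lemma~\ref{green}(iii), which extends to $z=z_i$ by continuity, now gives $|P_jv_t|_2\leq Cm_j(z)$. The equation gives $|P_jv_{tt}|_2\leq C|z|\,m_j(z)$. Hence $\|v\|_\cX\leq C$.
\end{proof}

We turn to the nonlinear problem. We allow a prescribed error $F$, which will be chosen in Section~5.

\begin{proposition}\label{collar}
Let $\eta>0$ be small enough and let $\delta=\eta^2$. To each $F$ with $\sup_{z,t}\|F\|_s\leq\eta^2$ there correspond a real $h=h[F]\in B^{s+2}$ and $v=v[F]\in\cX$ such that
\begin{gather}
\|h\|_{s+2}\leq\eta,\qquad\|v\|_\cX\leq C,\qquad|v|\leq\tfrac12,\nonumber\\
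|\cR(w(1+v))-F|\leq C|z|\,e^{-\eta^2\re z}\quad\mbox{for }z\in\cS,\ 0<t<8\delta.\label{residual}
\end{gather}
Moreover:
\begin{enumerate}
\item[(i)] $\|h[F]-h[0]\|_{s+2}+\|v[F]-v[0]\|_\cX\leq C\sup_{z,t}\|F\|_s$.
\item[(ii)] If such data $F_n$ converge to $F$ as distributions, then $h[F_n]\to h[F]$ in $C^6$, and $v[F_n](z)\to v[F](z)$ in $C^1([0,8\delta]\times\Sigma)$ for each $z$.
\item[(iii)] If $\sup_{z,t}\|F\|_r<\infty$ for every $r$, then $h[F]\in C^\infty(\Sigma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We switch off $\cB$ for moderate values of $z$ by means of the factor $\beta(z):=1-e^{-\eta^2z}$. Since $|\beta|\leq\min\{2,\eta^2|z|\}$ and $t<8\eta^2$,
\begin{equation}\label{beta}
|\beta|\,\omega\leq C\eta^2.
\end{equation}
We will solve
\begin{equation}\label{switched}
\cM v=z\ell'\DS h+z\beta\cB(h,v)+(1+v)F.
\end{equation}
By \eqref{expand}, this means that
$$
\cR(w(1+v))=F-\frac{ze^{-\eta^2z}\cB(h,v)}{1+v}.
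$$
Write $v=\beta(H+Ah)\varphi_z+\tilde v$. Then \eqref{switched} holds if $(h,\tilde v)=\cK\Phi(h,\tilde v)$, where
$$
\Phi(h,\tilde v):=\beta\cB_1(h,v)-\beta z^{-1}\varphi_z\DS(H+Ah)+z^{-1}(1+v)F.
$$

Consider the ball $\|h\|_{s+2}+\|\tilde v\|_\cX\leq\eta$. By \eqref{varphi} and \eqref{beta}, the map $(h,\tilde v)\mapsto v\in\cX$ has a bounded Lipschitz constant, and on the ball
$$
\|v\|_\cX\leq C,\qquad\|v\|_s+|z|^{-1}[\DS v]_z\leq C\eta.
$$
All the power series involved converge in the algebra $B^s$ if $\eta$ is small. In $B^s$, the coefficients $a_0$ and $a_{ij}$ are $O(\eta)$ and have bounded Lipschitz constants, while $\tilde H$ is $O(\eta^2)$ and has Lipschitz constant $O(\eta)$. By \eqref{bracket},
$$
|z|^{-1}\big[(D_ia_{ij})D_jv\big]_z\leq\|(D_ia_{ij})D_jv\|_{s-1}\leq C\|a_{ij}\|_s\|v\|_s.
$$
Using \eqref{bracket} and \eqref{beta} again, we obtain
\begin{align*}
\big[\beta\ell'\tilde H\big]_z&\leq C\eta^2,\\
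\big[\beta H_{h,t}(\ell'v+z^{-1}v_t)\big]_z&\leq C|\beta|\,\omega\|v\|_\cX\leq C\eta^2,\\
\big[\beta z^{-1}(\Delta_{h,t}-\DS)v\big]_z&\leq C\eta\left(|z|^{-1}[\DS v]_z+\|v\|_s\right)\leq C\eta^2,\\
\big[\beta z\cN(\ell,v)\big]_z&\leq C|\beta||z|\,e^{-c|z|t}\omega^2\|v\|_\cX^2\leq C\eta^2.
\end{align*}
The last two terms of $\Phi$ are also $O(\eta^2)$. The same product estimates, applied to differences, show that $\Phi$ has Lipschitz constant $O(\eta)$. Thus, for small $\eta$, the map $\cK\Phi$ is a contraction of the ball. These estimates, without the factor $\beta$, also give $|\cB|\leq C$. This proves \eqref{residual} and (i).

For (ii) we use the theorems of Montel and Ascoli. A subsequence of the solutions converges in the stated sense, and the second derivatives of $v[F_n]$ converge weakly. The limit lies in the ball. The expression $\Phi$ is affine in $F$ and in the second derivatives of $v$, with coefficients which converge locally uniformly. So we may pass to the limit in $\Phi$, and then, mode by mode, in the integral formulas which define $\cK$. The limit is therefore the unique fixed point for $F$.

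Assertion (iii) is proved in Appendix~B.
\end{proof}

\section{The linearized problem near the real axis}

From now on $\eta$ and $\delta$ are fixed, with $\eta$ so small that $\|h\|_{s+2}\leq\eta$ implies $\|h\|_{C^l}<\eta_0$. We call $F$ \emph{admissible} if
$$
F=0\ \mbox{ for }t>\delta,\qquad\|F(z,t)\|_s\leq\min\{\eta^2,|z|^{-1}\}.
$$
We extend $F$ by zero to $\Om$, and we use the metric determined by $h[F]$. These metrics are uniformly bounded in $C^4$. Constants may now depend on $\eta$, but they do not depend on $F$. We write $\la:=\re z$, and always assume that $\la$ is large.

We will often use Kato's inequality: if $-\Delta Y+VY=g$, then $-\Delta|Y|+(\re V)|Y|\leq|g|$ weakly. We also note that, if $U>0$ and $\Delta U=WU$, then
\begin{equation}\label{powers}
\Delta U^a\leq aWU^a\quad\mbox{for }0<a\leq1,\qquad\Delta U^a\geq aWU^a\quad\mbox{for }a\geq1.
\end{equation}

We first extend the layer $u^1_z:=w(zt)(1+v[F])$ to all of $\Om$. Let $\Gamma_z$ solve
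$$
\Delta\Gamma_z=z^2\Gamma_z\ \mbox{ in }\{t>2\delta\},\qquad\Gamma_z=u^1_z\ \mbox{ on }\{t=2\delta\}.
$$
Let $\chi_1(t)$ be a cutoff equal to $1$ for $t\leq3\delta$ and to $0$ for $t\geq4\delta$. We define
$$
U_z:=\chi_1u^1_z+(1-\chi_1)\Gamma_z.
$$

\begin{lemma}\label{approx}
There is $\varrho\in(0,\frac12)$ such that, for $|\im z|<2\varrho$,
\begin{gather}
e^{-C\la}\leq U_\la\leq Ce^{-\la\min\{t,2\delta\}},\qquad|U_z-U_\la|\leq\tfrac12U_\la,\label{size}\\
|\cR(U_z)-F|\leq Ce^{-c\la},\qquad|\nabla\log U_z|\leq C\la.\label{error}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{ell} and Cauchy's estimate, $|\partial_z\log u^1_z|\leq C$. So $|u^1_z-u^1_\la|\leq C\varrho\,u^1_\la$, and $u^1_\la$ is comparable to $e^{-\la t}$. The maximum principle gives $\Gamma_\la\leq Ce^{-2\delta\la}$. Comparison with a multiple of $e^{-\la x_1}$, where $x_1$ is a Euclidean coordinate on $\Om_h$, gives $\Gamma_\la\geq e^{-C\la}$. Hence, with $a:=1-1/\la$, the functions $\Gamma_\la^a$ and $\Gamma_\la$ are comparable. Since $\re z^2\geq\la^2-1$, Kato's inequality and \eqref{powers} give
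$$
(-\Delta+\la^2-1)|\Gamma_z-\Gamma_\la|\leq C\varrho\la\Gamma_\la,\qquad(-\Delta+\la^2-1)\Gamma_\la^a\geq(\la-1)\Gamma_\la^a.
$$
Thus $|\Gamma_z-\Gamma_\la|\leq C\varrho\,\Gamma_\la$. This proves \eqref{size} for small $\varrho$. In particular $\log U_z$ is well defined and holomorphic.

For $t<3\delta$, \eqref{error} follows from Proposition~\ref{collar}. For $t>2\delta$ we have $F=0$, and both $z^2G(\log u^1_z)$ and $z^2G(\log U_z)$ are $O(e^{-c\la})$. So, by \eqref{residual}, the difference $Y:=\Gamma_z-u^1_z$ satisfies
$$
|(\Delta-z^2)Y|\leq Ce^{-c\la}e^{-\la t}\quad\mbox{for }2\delta<t<8\delta.
$$
It vanishes at $t=2\delta$ and is $O(e^{-2\delta\la})$ at $t=8\delta$. If $\la':=\la-C_2$ with $C_2$ large, then $(-\Delta+\la^2-1)e^{\pm\la't}\geq e^{\pm\la't}$. Therefore
$$
|Y|\leq Ce^{-c\la}e^{-\la't}+Ce^{-2\delta\la}e^{-\la'(8\delta-t)}.
$$
For $t\leq\frac92\delta$ this is $O(e^{-c\la}e^{-\la t})$, with a smaller $c$. By interior estimates on balls of radius $1/\la$, the same holds for $\nabla Y$ when $3\delta\leq t\leq4\delta$. This proves the first inequality in \eqref{error}. For $t\geq3\delta$, the second one follows from $|\Delta U_z|\leq C\la^2U_\la$, the gradient estimate and Harnack's inequality for $U_\la$, on balls of radius $1/\la$.
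\end{proof}

The function $U_z$ satisfies the Neumann condition. With this condition we consider the operators
\begin{align*}
\cL_z\phi&:=\Delta\phi+2\nabla\log U_z\cdot\nabla\phi+z^2G'(\log U_z)\phi,\\
L_z&:=-\Delta+V_z,\qquad V_z:=z^2(1-f'(U_z))+\cR(U_z).
\end{align*}
They are related by $L_z(U_z\phi)=-U_z\cL_z\phi$. For $|\phi|<1$,
\begin{equation}\label{nonlinear}
(1+\phi)\,\cR(U_z(1+\phi))=(1+\phi)\cR(U_z)+\cL_z\phi+z^2\cN(\log U_z,\phi).
\end{equation}
The next lemma turns absolute bounds into bounds relative to $U_\la$.

\begin{lemma}\label{barrier}
Fix $C_0\geq0$. Suppose that $Y\in W^{2,2N}(\Om)$ solves $-\Delta Y+VY=g$, where $V$ is bounded, $\re V\geq\la^2-2-C_0\la^2U_\la^\sigma$ and $|g|\leq U_\la$. Then $|Y|\leq C(1+|Y|_\infty)U_\la$.
\end{lemma}

\begin{proof}
Write $U=U_\la$, $a=1-1/\la$ and $V_0=\la^2-2-C_0\la^2U^\sigma$. By Lemma~\ref{approx}, $U^a$ is comparable to $U$, and $|\Delta U/U-\la^2|\leq1+C\la^2U^\sigma$. Let $\mathcal O:=\{U<c_1\}$. For small $c_1$, the closure of $\mathcal O$ does not meet $\Sigma$, and $V_0>0$ in $\mathcal O$. Moreover, \eqref{powers} gives, in $\mathcal O$,
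$$
(-\Delta+V_0)U^a\geq(\la-3-C_3\la^2U^\sigma)U^a,\qquad(-\Delta+V_0)U^{a+\sigma}\leq-\tfrac\sigma4\la^2U^{a+\sigma},
$$
with $C_3$ independent of $c_1$. So $B:=U^a-\frac{4C_3}\sigma U^{a+\sigma}$ satisfies $(-\Delta+V_0)B\geq U^a$. After decreasing $c_1$, we also have $\frac12U^a\leq B\leq U^a$ in $\mathcal O$. Kato's inequality and the maximum principle give $|Y|\leq C(1+|Y|_\infty)B$ in $\mathcal O$. Outside $\mathcal O$ the assertion is immediate.
\end{proof}

Next we show that the resonances are real, and that the eigenvalues of $L_\la$ all cross zero in the same direction.

\begin{lemma}\label{resolvent}
If $0<|\im z|\leq\varrho$, then $L_z$ is invertible and $\|L_z^{-1}\|_{L^2\to L^2}\leq|\im z|^{-1}$. If $\psi$ is a normalized eigenfunction of $L_\la$ with eigenvalue in $[-1,1]$, then $\int\partial_\la V_\la|\psi|^2\leq-1$.
\end{lemma}

\begin{proof}
Put $P:=f'(w)$. The difference $V_z-z^2(1-P(zt))$ is the sum of two terms. The first is $z^2(P(zt)-f'(u^1_z))\mathbf 1_{\{t<2\delta\}}$. It is holomorphic in $\cS$, and it is $O(|z|)$ because $|v|\leq C\omega$. The second is bounded for $|\im z|<2\varrho$, by Lemma~\ref{approx}. So Cauchy's estimates give, for $|\im z|\leq\varrho$,
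\begin{equation}\label{V}
V_z=\la^2(1-P(\la t))+O(\la),\qquad\partial_zV_z=\la M(\la t)+O(1),
\end{equation}
where $M(\tau):=2(1-P(\tau))-\tau P'(\tau)$ is bounded. The first Neumann eigenvalue of $-\partial_t^2+\la^2(1-P(\la t))$ on $(0,\infty)$ is $-k^2\la^2$. Differentiating with respect to $\la$, we find $\int_0^\infty MZ^2=-2k^2$.

Suppose that $|\psi|_2=1$ and $|L_z\psi|_2\leq1$. We claim that
\begin{equation}\label{claim}
\int M(\la t)|\psi|^2=-2k^2+O(\la^{-1/2}).
\end{equation}
By \eqref{V}, $(-\Delta+\la^2(1-P(\la t)))\psi$ is $O(\la)$ in $L^2$. In particular $|\nabla\psi|_2\leq C\la$. Let $\chi:=\chi_0(\sqrt\la\,t)$. Both $\chi\psi$ and $(1-\chi)\psi$ satisfy the same equation with an error $O(\la^{3/2})$. On the support of $1-\chi$ the potential exceeds $\la^2/2$, so $|(1-\chi)\psi|_2\leq C\la^{-1/2}$.

On the support of $\chi$, the metric is within a factor $1+O(\la^{-1/2})$ of the product metric of $\Sigma_h\times(0,\infty)$. Let $Q$ be the Hermitian form of $-\Delta+\la^2(1-P(\la t))$ on this product. Then
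$$
|Q(\chi\psi,\xi)|\leq C\la^{1/2}\left(|\nabla\xi|_2+\la|\xi|_2\right)\quad\mbox{for all }\xi\in H^1(\Sigma_h\times(0,\infty)).
$$
Write $\chi\psi=e(y)Z(\la t)+\psi^\perp$, with $\psi^\perp(y,\cdot)$ orthogonal to $Z(\la\,\cdot)$ for each $y$. The two summands are $Q$-orthogonal. By the spectral gap of $L^0$,
$$
Q(\psi^\perp,\psi^\perp)\geq c\left(|\nabla\psi^\perp|_2^2+\la^2|\psi^\perp|_2^2\right).
$$
Taking $\xi=\psi^\perp$ we get $|\psi^\perp|_2\leq C\la^{-1/2}$, and \eqref{claim} follows.

The second assertion of the lemma follows from \eqref{V} and \eqref{claim}. Since $V_\la$ is real, they also give
$$
|L_z\psi|_2\geq\left|\int(\im V_z)|\psi|^2\right|\geq k^2\la\,|\im z|\geq|\im z|.
$$
If $|\psi|_2=1$ and $|L_z\psi|_2>1$, then $|L_z\psi|_2\geq|\im z|$ trivially. As $L_z$ is Fredholm of index zero, the first assertion follows.
\end{proof}

We need one nonresonant point, at which the half-strip will begin.

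\begin{lemma}\label{edge}
There are arbitrarily large numbers $\la_*$ such that $\|L_{\la_*}^{-1}\|_{L^2\to L^2}\leq\la_*^{N+1}$ for every admissible $F$ with $\sup_{z,t}\|F\|_s\leq\la_*^{-N-4}$.
\end{lemma}

\begin{proof}
First let $F=0$, and let $\Lambda_1(\la)\leq\Lambda_2(\la)\leq\dots$ be the eigenvalues of $L_\la$. By analytic perturbation theory~\cite{K} and Lemma~\ref{resolvent}, they are locally Lipschitz, and $\Lambda_i'\leq-1$ almost everywhere on $\{|\Lambda_i|\leq1\}$. So, for $r<1$, the set of $\la\in[X,X+1]$ where $|\Lambda_i|\leq r$ is an interval of length at most $2r$. Since $V_\la\geq-CX^2$, Weyl's law shows that this set is empty for $i>CX^N$. Thus, for large $X$, there is $\la_*\in[X,X+1]$ such that $|\Lambda_i(\la_*)|\geq2\la_*^{-N-1}$ for all $i$.

Now replace $0$ by $F$. By Proposition~\ref{collar}(i) and Lemma~\ref{approx}, the metric changes by $O(\la_*^{-N-4})$ and $V_{\la_*}$ changes by $O(\la_*^{-N-2})$. So, for a large constant $C$, the Rayleigh quotient of $L_{\la_*}+C\la_*^2$ changes by a factor $1+O(\la_*^{-N-4})$. By the minimax principle, no eigenvalue enters $(-\la_*^{-N-1},\la_*^{-N-1})$.
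\end{proof}

Let $\la_*$ and $F$ be as in Lemma~\ref{edge}. The constants below do not depend on $\la_*$. Put $r_*:=\la_*^{-N-3}$ and
$$
T:=\{\re z>\la_*,\ |\im z|<\varrho\},\qquad T':=\{\re z\geq\la_*+r_*,\ |\im z|\leq\varrho/3\}.
$$
If $|z-\la_*|\leq2r_*$, then \eqref{V} and a Neumann series give $\|L_z^{-1}\|\leq2\la_*^{N+1}$. At all other points of $T\setminus T'$ we have $|\im z|\geq r_*$. So, by Lemma~\ref{resolvent}, $\|L_z^{-1}\|\leq\la^{N+3}$ in $T\setminus T'$.

Suppose that $z\in T\setminus T'$, $\cL_z\phi=E$ and $|E|_\infty\leq1$. Local elliptic estimates at scale $1/\la$ give $|U_z\phi|_\infty\leq C\la^{N/2}\la^{N+3}$. By Lemma~\ref{barrier}, $|\phi|_\infty$ has the same bound. The coefficients of order one and zero of $\cL_z$ are $O(\la)$ and $O(\la^2)$, respectively. So the $W^{2,2N}$ estimate gives, with $d_0:=2N+5$,
\begin{equation}\label{inverse}
\|\cL_z^{-1}E\|_{C^{1,1/2}}\leq C\|\cL_z^{-1}E\|_{W^{2,2N}}\leq C|z|^{d_0}|E|_\infty\quad\mbox{for }z\in T\setminus T'.
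\end{equation}

We can now divide by $\cL_z$ in the whole half-strip. The main part of the remainder will be holomorphic in the sector, so that it can be fed into Proposition~\ref{collar}. For $E:T\to L^\infty(\Om)$ we put
$$
|E|_{(m)}:=\sup_{z\in T}|z|^m|E(z)|_\infty.
$$
We also put $d(r):=2(r+1)(d_0+4)$ and $d:=d(s)$.

\begin{proposition}\label{strip}
Every $E$ with $|E|_{(0)}<\infty$ has a decomposition
$$
E=\cL_z\phi+\hat F+E^\flat\quad\mbox{in }T,
$$
in which $\phi(z)\in W^{2,2N}(\Om)$ satisfies the Neumann condition, and $\hat F$ is holomorphic in $\cS$ and vanishes for $t>\delta$. For all $m\geq0$ and $r\geq s$,
$$
|\phi|_{(m-d)}+|E^\flat|_{(m+1)}\leq C_m|E|_{(m)},\qquad\|\hat F(z,t)\|_r\leq C_{m,r}(\la_*+|z|)^{d(r)-m}|E|_{(m)}.
$$
\end{proposition}

\begin{proof}
The construction is linear and does not depend on $m$ or $r$. In the estimates we assume $|E|_{(m)}=1$. Let $\gamma\subset T\setminus T'$ be the positively oriented boundary of the half-strip $\{\re z>\la_*+r_*/2,\ |\im z|<2\varrho/3\}$, and let
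$$
K(z,\zeta):=\exp\left(-\log^2(z/\zeta)\right).
$$
Then $K(z,z)=1$, and $|K|\leq C_n(|z/\zeta|+|\zeta/z|)^{-n}$ in $\cS\times\cS$ for every $n$. Hence, for every real $j$,
\begin{equation}\label{K}
\int_\gamma|K(z,\zeta)|\,(|z|+|\zeta|)^2|\zeta|^j\,|d\zeta|\leq C_j(\la_*+|z|)^{j+3}\quad\mbox{for }z\in\cS.
\end{equation}
For $\zeta\in\gamma$ we define
$$
\psi_\zeta:=\cL_\zeta^{-1}E(\zeta),\qquad\Xi(z,\zeta):=\frac{\cL_\zeta-\cL_z}{\zeta-z}\,\psi_\zeta.
$$
The operator $\cL_\zeta-\cL_z$ is of first order. The coefficients of $\cL_z$ are holomorphic and $O(|z|^2)$ in the $\varrho$-neighborhood of $T$. So \eqref{inverse} gives
\begin{equation}\label{Xi}
|\Xi(z,\zeta)|_\infty\leq C(|z|+|\zeta|)^2|\zeta|^{d_0-m}\quad\mbox{for }z\in T.
\end{equation}
For $t\leq\delta$ we have $U_z=u^1_z$. There the coefficients are holomorphic in all of $\cS$, and they are $O(|z|^2)$ in $C^1(\Sigma)$, uniformly in $t$. Thus, for $t\leq\delta$, the function $\Xi$ extends holomorphically to $z\in\cS$, and its $C^{1/2}(\Sigma)$ norm satisfies the bound in \eqref{Xi}.

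\emph{The quotient.} Put
$$
E_0(z):=\frac1{2\pi i}\int_\gamma K(z,\zeta)\,\Xi(z,\zeta)\,d\zeta,\qquad\phi_1(z):=\frac1{2\pi i}\int_\gamma K(z,\zeta)\frac{\psi_\zeta}{\zeta-z}\,d\zeta,
$$
the first for $z\in T$ and the second for $z$ inside $\gamma$. By \eqref{K}, $|E_0(z)|_\infty\leq C_m|z|^{d_0+3-m}$. Cauchy's formula for $K(z,\cdot)E$ gives
$$
\cL_z\phi_1=E-E_0.
$$
Consequently the formula $\phi_1=\cL_z^{-1}(E-E_0)$, in $T\setminus T'$, extends $\phi_1$ holomorphically to $T$. In $T'$ we estimate the integral, using $|\zeta-z|\geq r_*/2$. In $T\setminus T'$ we use \eqref{inverse}. In both cases $|\phi_1(z)|_\infty\leq C_m|z|^{2d_0+3-m}$.

\emph{The remainder near the boundary.} Let $S_\zeta:=\exp\big(|\zeta|^{-4(d_0+4)}\DS\big)$. The standard bounds for the heat semigroup give
$$
|g-S_\zeta g|_\infty\leq C|\zeta|^{-(d_0+4)}\|g\|_{C^{1/2}(\Sigma)},\qquad\|S_\zeta g\|_r\leq C_r|\zeta|^{2r(d_0+4)}|g|_\infty.
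$$
For $z\in\cS$ we define
$$
\hat F(z):=\mathbf 1_{\{t\leq\delta\}}\frac1{2\pi i}\int_\gamma K(z,\zeta)\,S_\zeta\Xi(z,\zeta)\,d\zeta.
$$
By \eqref{K}, $\hat F$ satisfies the stated estimate, and $|\mathbf 1_{\{t\leq\delta\}}E_0-\hat F|_{(m+1)}\leq C_m$.

\emph{The remainder in the interior.} Let $E_1:=\mathbf 1_{\{t>\delta\}}E_0$, and let $Y$ solve
$$
\big(\Delta-z^2-\cR(U_z)\big)Y=U_zE_1
$$
with the Neumann condition. Since $\re(z^2+\cR(U_z))\geq\la^2-2$, this problem is uniquely solvable for all $z\in T$. Kato's inequality and \eqref{size} give $|Y|_\infty\leq Ce^{-\delta\la}|E_1|_\infty$. By Lemma~\ref{barrier}, $\phi_2:=Y/U_z$ satisfies $|\phi_2|_\infty\leq C|E_1|_\infty$. Moreover
$$
\cL_z\phi_2=E_1+z^2f'(U_z)\phi_2,\qquad|f'(U_z)\phi_2|\leq C|Y|^\sigma|\phi_2|^{1-\sigma}\leq Ce^{-\sigma\delta\la}|E_1|_\infty.
$$

The proposition follows with
$$
\phi:=\phi_1+\phi_2,\qquad E^\flat:=\mathbf 1_{\{t\leq\delta\}}E_0-\hat F-z^2f'(U_z)\phi_2.
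$$
All these functions are real for real $z$, because $\gamma$ is symmetric about the real axis.
\end{proof}

\section{Existence of solutions for all small diffusion}

In this section we prove Theorem~\ref{thm1}, by choosing $F$ equal to the remainder which it generates.

Take a large $\la_*$ from Lemma~\ref{edge}. Let $\mathcal C$ be the set of pairs $(F,E)$, with $F$ holomorphic in $\cS$ and $E$ holomorphic in $T$, such that
$$
F=0\ \mbox{ for }t>\delta,\qquad\|F(z,t)\|_s\leq(\la_*+|z|)^{-2d},\qquad|E|_{(4d)}\leq1.
$$
Each such $F$ is admissible and satisfies the hypothesis of Lemma~\ref{edge}. Given $(F,E)\in\mathcal C$, we construct $h[F]$, $U_z$ and $\cL_z$, and we decompose $E$ by Proposition~\ref{strip}. Then $|\phi|\leq C|z|^{-3d}\leq\frac12$. We define
$$
\hat E:=E^\flat-\big(\cR(U_z)-F\big)-\phi\,\cR(U_z)-z^2\cN(\log U_z,\phi).
$$
By \eqref{nonlinear},
\begin{equation}\label{fixed}
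(1+\phi)\,\cR(U_z(1+\phi))=(F-\hat F)+(E-\hat E).
\end{equation}
So we look for a fixed point of the map $(F,E)\mapsto(\hat F,\hat E)$.

\emph{The map preserves $\mathcal C$.} By \eqref{error}, $|\cR(U_z)-F|\leq Ce^{-c\la}$ and $|\cR(U_z)|\leq C|z|^{-2d}$. Also $|z^2\cN(\log U_z,\phi)|\leq C|z|^{2-3d}|\phi|$. Therefore Proposition~\ref{strip} gives, for every $m\geq4d$,
\begin{equation}\label{gain}
|\hat E|_{(m+1)}\leq C_m\left(1+|E|_{(m)}\right).
\end{equation}
In particular $|\hat E|_{(4d)}\leq C/\la_*$. Furthermore $\|\hat F(z,t)\|_s\leq C(\la_*+|z|)^{-3d}$. So $(\hat F,\hat E)\in\mathcal C$ if $\la_*$ is large enough. We fix such a $\la_*$.

\emph{The map has a fixed point.} The set $\mathcal C$ is convex, closed and bounded in the Hilbert space of pairs which are square integrable, in $z$ and in space, with the weight $e^{-|z|}$. So it is compact and metrizable in the weak topology. Let $(F_n,E_n)\to(F,E)$ weakly. By Cauchy's formula, $F_n(z)\to F(z)$ and $E_n(z)\to E(z)$ weakly-$*$ in $L^\infty$ for each $z$.

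By Proposition~\ref{collar}(ii), the metrics converge in $C^4$, and the functions $U_z$ converge in $C^1(\overline\Om)$ for each $z$. Hence the coefficients of $\cL_z$ converge uniformly, and $\cR(U_z)$ converges weakly-$*$. The solutions of the linear problems in the proof of Proposition~\ref{strip} are bounded in $W^{2,2N}$, and the limit problems are uniquely solvable. So these solutions converge in $C^1$. By dominated convergence in the contour integrals, $\phi(z)$, $\hat F(z)$ and $E^\flat(z)$ converge uniformly for each $z$. It follows that $(\hat F_n,\hat E_n)\to(\hat F,\hat E)$ weakly. The Schauder--Tychonoff theorem now gives a fixed point $(F,E)$.

\emph{The domain is smooth.} Since $E=\hat E$, induction on $m$ in \eqref{gain} shows that $|E|_{(m)}<\infty$ for all $m$. Since $F=\hat F$, Proposition~\ref{strip} then gives $\sup_{z,t}\|F\|_r<\infty$ for all $r$. By Proposition~\ref{collar}(iii), $h:=h[F]$ belongs to $C^\infty(\Sigma)$. By the choice of $\eta$, $\|h\|_{C^l}<\eta_0$.

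\emph{Conclusion.} Put $u_z:=U_z(1+\phi)$. This function is holomorphic in $z\in T$, with values in $C(\overline\Om)$, and it satisfies the Neumann condition. By \eqref{fixed}, $\cR(u_z)=0$. For real $z>\la_*$ it is real and positive. So $u_z\circ\Psi_h^{-1}$ solves \eqref{eq} in $\Om_h$, and it is smooth by elliptic regularity. For real $z$ and $t\leq2\delta$,
$$
|u_z-w(zt)|\leq Ce^{-zt}\left(z^{-1}+t+z^{-3d}\right)\leq C/z.
$$
For $t\geq2\delta$, both $u_z$ and the profile are $O(e^{-2\delta z})$. This completes the proof of Theorem~\ref{thm1}.\qed

\section{Nonexistence of differentiable curves of layers}

In this section we prove Theorem~\ref{thm2}. Here $z$ is real.

\begin{lemma}\label{index}
Let $u_z$ be solutions of \eqref{eq} in $\Om_h$ such that $|u_z-w(z\dist(\cdot,\Sigma_h))|_\infty\to0$. Then the Morse index of $u_z$ tends to infinity as $z\to\infty$.
\end{lemma}

\begin{proof}
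Let $e$ range over a fixed finite dimensional subspace of $C^\infty(\Sigma)$, and put $\xi:=e(y)Z(zt)\chi_0(t)$. Uniformly in $e$,
$$
\int|\nabla\xi|^2+z^2(1-f'(u_z))\xi^2=\left(-k^2+o(1)\right)z^2\int\xi^2.
$$
The dimension of the subspace is arbitrary.
\end{proof}

Let $\mathcal H:=e^{\DS}L^2(\Sigma)$, with the norm $|e^{-\DS}h|_2$. This is a separable Hilbert space, which embeds continuously and densely in $C^\infty(\Sigma)$. Consider
$$
\cE(h,z,u):=\Delta u-z^2u+z^2f(u)\in L^{2N}(\Om),
$$
where $\Delta$ is the Laplacian of the metric determined by $h$. The function $h$ ranges over a small ball of $\mathcal H$, in which $\|h\|_{C^l}<\eta_0$, and $z>0$. The function $u$ ranges over the open subset of $\{u\in W^{2,2N}(\Om):\partial_tu=0\mbox{ on }\Sigma\}$ where $u>0$ in $\overline\Om$ and $f(u)>u$ on $\Sigma$. The map $\cE$ is smooth, and $\partial_u\cE$ is Fredholm of index zero.

We claim that $0$ is a regular value of $\cE$. Suppose that $\cE(h,z,u)=0$ and that $\psi$ annihilates the range of $D\cE$. We regard $u$ and $\psi$ as functions on $\Om_h$. Then $\psi$ is a smooth solution of the linearized Neumann problem. We differentiate the integral
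$$
\int_{\Om_h}\nabla u\cdot\nabla\psi+z^2(u-f(u))\psi
$$
with respect to $h$, transporting $u$ and $\psi$ with the domain. The derivative is zero, because $\psi$ annihilates the range of $\partial_h\cE$. The terms which come from the variation of $u$ and $\psi$ vanish, by the equations for $\psi$ and $u$. What remains is
$$
\int_{\Sigma_h}\left(\nabla u\cdot\nabla\psi+z^2(u-f(u))\psi\right)(\bn\cdot\bn_h)\,\dot h=0\quad\mbox{for all }\dot h\in\mathcal H.
$$
Hence $\nabla u\cdot\nabla\psi=z^2(f(u)-u)\psi$ on $\Sigma_h$. At a point where the restriction of $\psi$ to $\Sigma_h$ has its maximum or its minimum we have $\nabla\psi=0$, and so $\psi=0$. Thus $\psi=\partial_\nu\psi=0$ on $\Sigma_h$. By unique continuation $\psi\equiv0$, which proves the claim.

By the Sard--Smale theorem~\cite{S}, there is an $h$ in the ball such that $D_{(z,u)}\cE$ is onto at every zero of $\cE(h,\cdot,\cdot)$. Suppose that $\Om_h$ carries a curve $u_z$ as in Theorem~\ref{thm2}. By the equation, the curve is $C^1$ in $W^{2,2N}$. Since $f(w(0))-w(0)=-w''(0)>0$, it lies in the domain of $\cE$ for large $z$. Differentiating $\cE(h,z,u_z)=0$, we see that $\partial_z\cE$ belongs to the range of $\partial_u\cE$. So $\partial_u\cE$ is onto, and therefore invertible, for all large $z$. The Morse index of $u_z$ is then eventually constant, contrary to Lemma~\ref{index}. This proves Theorem~\ref{thm2}.\qed

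\begin{remark}
By Lemma~\ref{index}, the solutions in Theorem~\ref{thm1} are degenerate for an unbounded set of values of $z$. So the resonances are still present in $\Om_h$, and the curve $u_z$ passes through all those beyond $\la_*$.
\end{remark}

\appendix

\section{The estimate for the Green function}

Here we prove Lemma~\ref{green}. Let $P:=f'(w)$, and let $\kappa$ be the principal square root of $1+\mu^2/z^2$. Then $\re\kappa^2\geq1$ and $|\arg(z\kappa)|\leq\theta$, and $|z\kappa|$ is comparable to $|z|+\mu$. The substitution $Y=w(zt)v$ turns \eqref{ode} into
$$
Y''-z^2\left(\kappa^2-P(zt)\right)Y=z\,w(zt)\,g,\qquad Y'(0)=0.
$$
We use two solutions of $Y_{\tau\tau}=(\kappa^2-P)Y$ in the sector $|\arg\tau|\leq\theta$, where $|P(\tau)|\leq Ce^{-\sigma\re\tau}$.

The first, $I$, has $I(0)=1$ and $I'(0)=0$. It satisfies
$$
I(\tau)=\cosh\kappa\tau-\int_0^\tau\frac{\sinh\kappa(\tau-\tau')}\kappa\,(PI)(\tau')\,d\tau'.
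$$
Gronwall's inequality along the ray $\tau=zt$ gives $|I(zt)|\leq Ce^{t\re(z\kappa)}$.

The second is the Jost solution $J=e^{-\kappa\tau}J_0$, where
$$
J_0(\tau)=1-\int_0^\infty\frac{1-e^{-2\kappa r}}{2\kappa}\,(PJ_0)(\tau+r)\,dr.
$$
This Volterra equation is solved by iteration on horizontal half-lines. It gives $J_0=1+O(1/|\kappa|)$ and $J_0'=O(1)$. Hence $|J(zt)|\leq Ce^{-t\re(z\kappa)}$ and $J'(0)=-\kappa+O(1)$. Both solutions are holomorphic in $\kappa$.

Variation of constants leads to
$$
\cG_\mu(z;t,t'):=\frac{I(z\min\{t,t'\})\,J(z\max\{t,t'\})}{J'(0)}\,\frac{w(zt')}{w(zt)}.
$$
If $J'(0)=0$, then $1-\kappa^2$ is an eigenvalue of $L^0$ with nonpositive real part. So $\kappa^2=1+k^2$, that is, $z=z_\mu$. At this point $I$ and $J$ are nonzero multiples of $Z$. The zero of $J'(0)$ is simple, because for real $\tau<\tau'$ the function $-I(\tau)J(\tau')/J'(0)$ is the resolvent kernel of the self-adjoint operator $L^0$ at $1-\kappa^2$. This proves (i).

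If $|z-z_\mu|\geq\vartheta z_\mu$, then $\mu/z$ lies in the closed sector of half-angle $\theta$ and stays at a fixed distance from $k$. Compactness and the behavior for large $\kappa$ give
$$
|J'(0)|\geq c|\kappa|\geq c\,(|z|+\mu)/|z|.
$$
By \eqref{ell}, $|w(zt')/w(zt)|\leq Ce^{(t-t')\re z}$. Finally,
$$
\re(z\kappa+z)\geq c(|z|+\mu),\qquad\re(z\kappa-z)=\re\frac{\mu^2}{z\kappa+z}\geq\frac{c\,\mu^2}{|z|+\mu}.
$$
These inequalities prove (ii).

For fixed $z\neq z_\mu$, the same bounds show that $v$ and $v'$ grow at most linearly in $t$. So (iii) follows by integrating $(w^2v')'=w^2(zg+\mu^2v-z^2G'(\ell)v)$ from $t$ to $\infty$.\qed

\section{The smoothness of the deformation}

Here we prove Proposition~\ref{collar}(iii). We cannot simply increase $s$, because the admissible size of $\eta$ depends on $s$. Instead we give $B^{r+2n}$ an equivalent norm in which the constants do not depend on $n$.

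Let $n\geq1$ and $0<\varsigma<1$. Put $\Theta:=1+\varsigma^{2n}(-\DS)^n$, and define
$$
\|g\|_r':=\|\Theta g\|_r,\qquad[g]_z':=[\Theta g]_z.
$$
Both $\|g\|_r$ and $\varsigma^{2n}\|\DS^ng\|_r$ are at most $\|g\|_r'$, and
\begin{equation}\label{interp}
\varsigma^i\|g\|_{r+i}\leq C_n\|g\|_r'\quad\mbox{for }0\leq i\leq2n.
\end{equation}
Let $r$ be an integer with $s-1\leq r\leq s+2$. By Leibniz's rule, $\DS^n(ab)-a\DS^nb-b\DS^na$ is a sum, with smooth coefficients, of products $D^ia\,D^jb$ of derivatives of orders $i,j\geq1$, with $i+j\leq2n$. Since $B^{r-1}\subset L^\infty$, \eqref{tame} and \eqref{interp} give
$$
\varsigma^{2n}\|D^ia\,D^jb\|_r\leq C_n\varsigma^{2n}\left(\|a\|_{r+i-1}\|b\|_{r+j}+\|a\|_{r+i}\|b\|_{r+j-1}\right)\leq C_n\varsigma\,\|a\|_r'\|b\|_r'.
$$
Similarly, the commutator of $\DS^n$ with $D_i$ has order $2n$, and $\varsigma^{2n}\|a\|_{r+2n}\leq C_n\varsigma\|a\|_{r+1}'$. Therefore
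$$
\|ab\|_r'\leq(C+C_n\varsigma)\|a\|_r'\|b\|_r',\qquad\|D_ia\|_r'\leq(C+C_n\varsigma)\|a\|_{r+1}',
$$
where $C$ does not depend on $n$. We choose $\varsigma$ so that $C_n\varsigma\leq1$. Then these inequalities, and with them \eqref{bracket}, hold for the primed norms with constants independent of $n$. The map $\cK$ commutes with $\Theta$, so it has the same bound in the primed norms as in the original ones.

The data in Proposition~\ref{collar} are $H$, $A$, $F$, and the power series $\tilde H$, $a_0$, $a_{ij}$. We regard the latter as bounded holomorphic maps on a fixed polydisc. All the data are bounded in every space $B^r$. So, as $\varsigma\to0$, their primed norms converge to the original ones. We choose $\varsigma$ so small that $\sup_{z,t}\|F\|_s'\leq2\eta^2$, and that the other norms increase by at most one.

The proof of Proposition~\ref{collar} now applies in the primed norms, with constants which depend neither on $n$ nor on $F$. We take $\eta$ small enough for these constants from the outset. This gives a fixed point of $\cK\Phi$ in the primed ball of radius $\eta$. That ball is contained in the original one, so the two fixed points coincide. Hence $h[F]\in B^{s+2+2n}$ for every $n$, and $h[F]\in C^\infty(\Sigma)$.\qed

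\end{document}
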